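# Enhancement of Quantum Tunneling by Magnons in Ferromagnetic Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A closed formula is derived for the level splitting of the low-lying states of a ferromagnetic particle made of $N$ biaxial spins $s$. The exchange network is arbitrary and the exchange need not be large compared with the anisotropy. After an imaginary rotation about the easy axis, the uniform mode and the magnon modes separate along the instanton to leading order. Every magnon is found to multiply the splitting by an explicit factor larger than one. The formula is proved, with an error of order $1/s$ relative to its amplitude, for every level free of accidental resonances; for the remaining levels the sum of the splittings is obtained. The known excited-state splitting of a giant spin is the case $N=1$.

## I. Introduction

The theory of macroscopic quantum coherence in a ferromagnetic particle usually starts from a single giant spin with biaxial anisotropy. The splitting of its ground state was obtained by Enz and Schilling [1]. Interference of the two tunneling paths removes this splitting for half-integer spin [2] and makes it oscillate with a field along the hard axis [3], as observed in Fe$_8$ [4]. Liang, Zhang, Müller-Kirsten, Zhou, Zimmerschied and Pu [5] used periodic instantons to calculate the splitting of the excited states and found that it grows rapidly with the quantum number. The theory has since been extended to excited states in a field [6], the prefactor has been derived from the coherent-state path integral [7], and the degeneracies have been located exactly [8,9].

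In these results the only excitation of the particle is its uniform precession. A particle of $N$ spins has $N-1$ further modes, the magnons, and most of its excited states contain them. Finite exchange is known to matter: studies of molecular clusters show that it can change a splitting by orders of magnitude [10]. Instanton calculations exist for the ground state of two coupled uniaxial spins [11] and for the uniform limit of a spin chain [12]. For multidimensional Schrödinger operators there are general theories of tunneling [13–15], in which the prefactor is left in terms of solutions of differential equations along the instanton. We know of no closed formula, heuristic or proved, for the splitting of the magnon states of a ferromagnetic particle.

In the present paper we obtain such a formula, Eq. (27), for any connected exchange network and any ratio of exchange to anisotropy. The network enters only through the eigenvalues of its Laplacian. The splitting of the ground state is enhanced by the zero-point motion of the magnons, and each real magnon enhances it further. No dilute-gas approximation is made, and the error estimates are proved in the appendices. The general plan of the proof, with approximate eigenstates and exponentially weighted estimates, is that of Helffer and Sjöstrand [13]. The new steps are the explicit solution of the magnon problem along the instanton and the estimates for the interacting spin system.

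## II. The many-spin Hamiltonian in a rotated frame, and the energy spectrum formula

We consider $N$ spins of length $s$ with the Hamiltonian ($\hbar=1$)

$$
H=\sum_{i=1}^N\left(K_1s_{iz}^2+K_2s_{iy}^2-hs_{iz}\right)+H_{\rm ex},\qquad
H_{\rm ex}=2\sum_{i<j}J_{ij}\,(s^2-\mathbf s_i\cdot\mathbf s_j),
\tag{1}
$$

where $K_1>K_2>0$. The easy axis is $x$ and the hard axis is $z$. The couplings $J_{ij}\ge0$ are assumed to define a connected graph. Its Laplacian, the matrix of the form $\sum_{i<j}J_{ij}(x_i-x_j)^2$, has eigenvalues $0=\varepsilon_0<\varepsilon_1\le\dots\le\varepsilon_{N-1}$ and real orthonormal eigenvectors $v_{ik}$.

Throughout, $N$, $K_1$, $K_2$ and $J_{ij}$ are fixed, $h$ lies in a fixed bounded interval, and $s\to\infty$ through integers and half-integers. The positive constants $c$, $C$ and those implied by $O(\cdot)$ do not depend on $s$ or $h$. We write

$$
\begin{gathered}
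\lambda=\frac{K_2}{K_1},\qquad \lambda_k=\frac{K_2+\varepsilon_k}{K_1+\varepsilon_k},\qquad
\Omega_k=\sqrt{(K_1+\varepsilon_k)(K_2+\varepsilon_k)},\qquad \omega_k=2s\Omega_k,\\
K=K_1+K_2,\qquad \tanh p=\sqrt\lambda,\qquad \kappa=e^{-2p}=\frac{1-\sqrt\lambda}{1+\sqrt\lambda}.
\end{gathered}
\tag{2}
$$

Let $\mathbf S=\sum_i\mathbf s_i$ and $\hat\nu=Ns-S_x$. The two wells lie at $\nu=0$ and $\nu=2Ns$. They are exchanged by $R=e^{-i\pi(S_z-Ns)}$, which commutes with $H$ and obeys $R^2=1$ and $R\hat\nu R=2Ns-\hat\nu$.

In one well the Holstein–Primakoff expansion of $H/s$ begins with

$$
H_B=\sum_{k=0}^{N-1}\left[(K_1+\varepsilon_k)P_k^2+(K_2+\varepsilon_k)X_k^2-\varepsilon_k\right],\qquad [X_k,P_l]=i\delta_{kl}.
$$

Its eigenstates are labeled by $a=(m,\mathbf n)$, where $m$ counts the quanta of the uniform mode and $n_k$ those of the magnon mode $k\ge1$. The eigenvalues are

$$
e_a=(2m+1)\Omega_0+\sum_{k\ge1}\left[(2n_k+1)\Omega_k-\varepsilon_k\right].
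\tag{3}
$$

We fix one such value $e$. Let $I$ be the set of labels with $e_a=e$, and let $d$ be their number. We call the level *simple* if all $a\in I$ have the same $m$ and the same number of magnons at each distinct frequency. Degeneracies of the Laplacian, such as that of opposite wave numbers on a ring, are therefore allowed. The ground level is always simple.

If all $J_{ij}$ are multiplied by $t>0$, every level is simple except for countably many $t$. Indeed, a nontrivial integer relation among the distinct $\Omega_k(t)$ cannot hold identically in $t$. To see this, take the largest $\varepsilon_k$ that occurs in the relation. Continuation around $t=-K_2/\varepsilon_k$ changes the sign of that term only. Each relation thus has only isolated solutions.

We now make the imaginary rotation $B=e^{p\hat\nu}$, familiar from the supersymmetric Lipkin model [16]. It commutes with $H_{\rm ex}$ and sends $s_{iy}$ to $s_{iy}\cosh p-is_{iz}\sinh p$ and $s_{iz}$ to $s_{iz}\cosh p+is_{iy}\sinh p$. With our choice of $p$ the terms $s_{iy}^2$ cancel:

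$$
A\equiv BHB^{-1}=\sum_i\left[Ks_{iz}^2+i\Omega_0\{s_{iy},s_{iz}\}-h(s_{iz}\cosh p+is_{iy}\sinh p)\right]+H_{\rm ex}.
\tag{4}
$$

In this frame the instanton runs along the real equator. Its exponential factor appears through the identity

$$
B^{-1}RB^{-1}=\kappa^{Ns}R.
\tag{5}
$$

We therefore use the equatorial coherent states $|\phi\rangle=\bigotimes_ie^{-i\phi_is_{iz}}|s_{ix}=s\rangle$, for which

$$
\langle\phi'|\phi\rangle=\prod_i\cos^{2s}\frac{\phi_i-\phi_i'}2,\qquad
\langle\phi'|B^{-2}|\phi\rangle=\prod_i\left(\cos\frac{\phi_i}2\cos\frac{\phi_i'}2+\kappa\sin\frac{\phi_i}2\sin\frac{\phi'_i}2\right)^{2s}.
\tag{6}
$$

On a state $\int f(\phi)|\phi\rangle d^N\phi$, with $f$ smooth and of compact support, the spin operators act as differential operators on $f$ (cf. Ref. [17]):

$$
s_{ix}\to(s+1)\cos\phi_i+\sin\phi_i\,\partial_i,\qquad
s_{iy}\to(s+1)\sin\phi_i-\cos\phi_i\,\partial_i,\qquad
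s_{iz}\to-i\partial_i .
$$

With $\phi_{ij}=\phi_i-\phi_j$, the operator $A$ is then represented exactly by

$$
\begin{aligned}
\hat A={}&\sum_i\Big\{-(K+2\Omega_0\cos\phi_i)\partial_i^2+\Omega_0\big[(2s+3)\sin\phi_i\,\partial_i+(s+1)\cos\phi_i\big]\\
&\qquad+ih\big[(\cosh p+\sinh p\cos\phi_i)\partial_i-(s+1)\sinh p\,\sin\phi_i\big]\Big\}\\
&+2\sum_{i<j}J_{ij}\Big\{(1-\cos\phi_{ij})\big[(s+1)^2+\partial_i\partial_j\big]-(s+1)\sin\phi_{ij}\,(\partial_i-\partial_j)-2s-1\Big\}.
\end{aligned}
\tag{7}
$$

We introduce a collective angle $\theta$ and magnon coordinates $y_k$ by

$$
\phi_i=\theta+\eta\sum_{k\ge1}v_{ik}y_k,\qquad \eta=s^{-1/2}.
$$

Then $\partial_i=N^{-1}\partial_\theta+\eta^{-1}\sum_kv_{ik}\partial_{y_k}$. Since $\sum_iv_{ik}=0$ for $k\ge1$, the expansion $\hat A/s=\hat A_0+\eta\hat A_1+\dots$ has no negative powers of $\eta$. Its first term is

$$
\hat A_0=2\Omega_0\sin\theta\,(\partial_\theta-i\alpha)+\Omega_0\cos\theta+\sum_{k\ge1}\mathcal H_k(\theta),\qquad
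\alpha=\frac{Nh}{2\sqrt{K_1(K_1-K_2)}},
\tag{8}
$$

$$
\mathcal H_k(\theta)=-(K+2\Omega_0\cos\theta)\partial_{y_k}^2+2(\Omega_0\cos\theta-\varepsilon_k)y_k\partial_{y_k}+\varepsilon_ky_k^2+\Omega_0\cos\theta-2\varepsilon_k .
\tag{9}
$$

The eigenfunctions $f_a^{(0)}$ of $\hat A_0$ on $|\theta|<\pi$ are found in the next two sections. Appendix A corrects them to any desired order, giving $f_a=\sum_j\eta^jf_a^{(j)}$. From these we form the states

$$
u_a=\int\chi(\theta)\,\zeta(\eta y)\,f_a(\theta,y)\,|\phi\rangle\,d\theta\,d^{N-1}y,\qquad a\in I .
\tag{10}
$$

Here $\chi$ and $\zeta$ are smooth, real, even cutoffs. The first equals one for $|\theta|\le2\pi/3$ and is supported in $|\theta|<5\pi/6$. The second equals one near the origin and is supported in $|\eta y|<\pi/12$. For any prescribed $L$ the construction gives, in norm,

$$
Au_a=\sum_{b\in I}u_bM_{ba}+\rho_a+O(s^{-L}),\qquad
\rho_a=\int\zeta\,[\hat A,\chi]f_a\,|\phi\rangle\,d\theta\,d^{N-1}y .
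\tag{11}
$$

The matrix $M$ equals $se+O(s^{1-\delta})$, where $\delta=1$ for a simple level and $\delta=1/2$ otherwise.

The vectors $B^{-1}u_a$ are the states of one well. Their normalization and their overlap with the other well are described by

$$
G_{ab}=\langle u_a|B^{-2}|u_b\rangle,\qquad V_{ab}=\langle Ru_a|\rho_b\rangle .
\tag{12}
$$

Appendices B and C prove the following for large $s$ and sufficiently large fixed $L$. In each sector $R=\pm1$ the Hamiltonian has exactly $d$ eigenvalues $E_1^\pm\le\dots\le E_d^\pm$ with $E_j^\pm/s\to e$. The $E_j^+$ are the eigenvalues of

$$
M^-+2\kappa^{Ns}\,G^{-1}\left[V+O(s^{1/2-\delta})\right],
\tag{13}
$$

where $M^-$ has the eigenvalues $E_j^-$. It is the matrix of $H$ in a basis with Gram matrix $2G+O(s^{C-L})$, where $C$ is independent of $L$. It remains to evaluate $G$ and $V$.

## III. Level splitting of the ground state derived by separation of variables

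The operator (9) describes a magnon in the background of the instanton, with $\theta$ playing the role of time. Its dependence on $\theta$ can be removed. We drop the index $k$ and consider the convolution $e^{w(\theta)\partial_y^2/2}$ with a Gaussian of variance $w(\theta)$. Since $y\,e^{w\partial_y^2/2}=e^{w\partial_y^2/2}(y-w\partial_y)$, we have

$$
(2\Omega_0\sin\theta\,\partial_\theta+\mathcal H)\,e^{w\partial_y^2/2}
=e^{w\partial_y^2/2}\left(2\Omega_0\sin\theta\,\partial_\theta+c_2\partial_y^2+c_1y\partial_y+\varepsilon y^2+c_0\right),
$$

with

$$
\begin{aligned}
c_2&=\Omega_0\sin\theta\;w'-K-2\Omega_0\cos\theta-2(\Omega_0\cos\theta-\varepsilon)w+\varepsilon w^2,\\
c_1&=2(\Omega_0\cos\theta-\varepsilon-\varepsilon w),\qquad
c_0=\Omega_0\cos\theta-2\varepsilon-\varepsilon w .
\end{aligned}
$$

We choose

$$
w(\theta)=\frac{\Omega-\varepsilon+\Omega_0\cos\theta}{\varepsilon}.
\tag{14}
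$$

This is positive, because $\Omega^2-(\varepsilon+\Omega_0)^2=\varepsilon(K-2\Omega_0)>0$. Substitution gives $\varepsilon c_2=\Omega^2-\Omega_0^2-\varepsilon K-\varepsilon^2=0$, $c_1=-2\Omega$ and $c_0=-\Omega-\varepsilon$. All three coefficients are independent of $\theta$.

The remaining operator $\varepsilon y^2-2\Omega y\partial_y-\Omega-\varepsilon$ acts on $e^{\varepsilon r^2/4\Omega}\delta(y-r)$ as $2\Omega r\partial_r+\Omega-\varepsilon$. Hence the displaced Gaussian

$$
\mathcal G(\theta,y;r)=\frac1{\sqrt{2\pi w(\theta)}}\exp\left[-\frac{(y-r)^2}{2w(\theta)}+\frac{\varepsilon r^2}{4\Omega}\right]
\tag{15}
$$

satisfies

$$
(2\Omega_0\sin\theta\,\partial_\theta+\mathcal H)\,\mathcal G=(2\Omega\,r\partial_r+\Omega-\varepsilon)\,\mathcal G .
\tag{16}
$$

The ground state of $\hat A_0$ is therefore

$$
f_0^{(0)}=e^{i\alpha\theta}\sec\frac\theta2\,\prod_k\mathcal G_k(\theta,y_k;0).
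$$

We keep the displacement $r$ in the integrals below, since it will generate the excited states.

The integrals (12) are evaluated by Laplace's method, which is justified in Appendix A. In $V$ we have $[\hat A,\chi]=\omega_0\sin\theta\,\chi'(\theta)$ to leading order. For $\theta\gtrless0$ the integral is concentrated at $\theta'=\theta\mp\pi$, where $\chi(\theta')=1$ and

$$
\langle R\phi'|\phi\rangle\simeq e^{\mp i\pi Ns}\exp\left[-\tfrac14Ns(\theta-\theta'\mp\pi)^2-\tfrac14|y-y'|^2\right].
\tag{17}
$$

The two signs correspond to the two tunneling paths. From (14), $w(\theta)+w(\theta\mp\pi)+2=2\Omega/\varepsilon$. Each magnon mode thus contributes

$$
\iint\mathcal G(\theta\mp\pi,y';r')\,\mathcal G(\theta,y;r)\,e^{-(y-y')^2/4}\,dy\,dy'
=\sqrt{\frac\varepsilon\Omega}\,\exp\frac{\varepsilon rr'}{2\Omega}.
\tag{18}
$$

The terms $r^2$ and $r'^2$ have canceled. This means that, to leading order, the instanton creates no magnon pairs.

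The integral over $\theta'$ gives $\sqrt{4\pi/Ns}$. Furthermore $\sec(\theta/2)\sec(\theta'/2)=2/|\sin\theta|$, and $\chi'\operatorname{sgn}\theta$ integrates to $-1$ on either side of the origin. The phases of the two paths are $e^{\mp i\pi(Ns-\alpha)}$. Altogether

$$
V_{00}=-8\omega_0\sqrt{\frac\pi{Ns}}\,\left[\cos\pi(Ns-\alpha)+O(s^{-1})\right]\prod_k\sqrt{\frac{\varepsilon_k}{\Omega_k}} .
\tag{19}
$$

The integral $G$ is concentrated at $\theta=\theta'=0$. With $\xi=\sqrt{Ns}\,\theta$, the second kernel in (6) becomes a product over $q=\xi,y_1,\dots,y_{N-1}$ of

$$
\mathcal K(q,q')=\exp\left[-\frac{(q+q')^2}{4\sigma_+}-\frac{(q-q')^2}{4\sigma_-}\right],\qquad
\sigma_\pm=\frac2{1\mp\kappa}=1+\lambda^{\mp1/2}.
$$

For a magnon mode put $D_\pm=w(0)+\sigma_\pm$. Using $\Omega_0=K_1\sqrt\lambda=K_2/\sqrt\lambda$ one finds $\varepsilon D_\pm=\Omega\,[1+(\lambda_k/\lambda)^{\pm1/2}]$. It follows that

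$$
\frac1{D_-}+\frac1{D_+}=\frac\varepsilon\Omega,\qquad
\frac1{D_-}-\frac1{D_+}=\frac\varepsilon{\Omega T_k},
$$

where

$$
T_k=\frac{\sqrt{\lambda_k}+\sqrt\lambda}{\sqrt{\lambda_k}-\sqrt\lambda}.
\tag{20}
$$

Since also $D_+-D_-=\sigma_+-\sigma_-=\kappa\sigma_+\sigma_-$, Gaussian integration gives

$$
\begin{aligned}
\iint\mathcal G(0,y';r')\,\mathcal G(0,y;r)\,\mathcal K\,dy\,dy'
&=\sqrt{\frac{\sigma_+\sigma_-}{D_+D_-}}\exp\left[\frac{\varepsilon(r^2+r'^2)}{4\Omega}-\frac{(r+r')^2}{4D_+}-\frac{(r-r')^2}{4D_-}\right]\\
&=\sqrt{\frac\varepsilon{\Omega\kappa T_k}}\,\exp\frac{\varepsilon rr'}{2\Omega T_k}.
\end{aligned}
\tag{21}
$$

The uniform mode contributes $2\pi\sqrt{\sigma_+\sigma_-}/Ns$. In terms of

$$
F=\frac{8Ns\sqrt\lambda}{1-\lambda}
$$

we have $\sigma_+\sigma_-=8Ns/\kappa F$, so that

$$
G_{00}=4\pi\sqrt{\frac2{Ns\kappa F}}\,\left[1+O(s^{-1})\right]\prod_k\sqrt{\frac{\varepsilon_k}{\Omega_k\kappa T_k}} .
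\tag{22}
$$

Inserting (19) and (22) into (13), we obtain

$$
E^--E^+=\Delta_0\left[\cos\pi(Ns-\alpha)+O(s^{-1})\right],\qquad
\Delta_0=\sqrt{\frac8\pi}\;\omega_0\,F^{1/2}\kappa^{Ns+1/2}\prod_{k\ge1}\sqrt{\kappa T_k}.
\tag{23}
$$

Without the product, $\Delta_0$ is the result of Ref. [1] for a rigid spin $Ns$ with anisotropy constants $K_1/N$ and $K_2/N$. Since $\lambda<\lambda_k<1$, every factor $\kappa T_k$ exceeds one. It tends to one in the limit of strong exchange.

Weak exchange provides a heuristic check, which is not needed for the proof. Take $N=2$, $h=0$ and integer $s$, and let $\Delta^{(1)}$ be the splitting of one spin. Each path of each spin has amplitude $\Delta^{(1)}/4$. Two instantons on the same path, a short time $\tau$ apart, cost the exchange action $\varepsilon_1s^2\omega_0\tau^2$. Integration over $\tau$ gives the splitting $\frac14(\Delta^{(1)})^2\sqrt{\pi/\varepsilon_1s^2\omega_0}$. This agrees with (23), because $T_1\simeq4K_2/[(1-\lambda)\varepsilon_1]$ for small $\varepsilon_1$.

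## IV. Quantum tunneling for magnon states and the general formula for the level splitting

We expand

$$
\mathcal G_k(\theta,y;r)=\sum_n\frac{r^n}{\sqrt{n!}}\,\Phi_{k,n}(\theta,y)
$$

and put $\Phi_{\mathbf n}=\prod_k\Phi_{k,n_k}(\theta,y_k)$. By (16) and the identity $\sin\theta\,\partial_\theta\tan(\theta/2)=\tan(\theta/2)$, the functions

$$
f_a^{(0)}=e^{i\alpha\theta}\sec\frac\theta2\,\tan^m\frac\theta2\;\Phi_{\mathbf n}(\theta,y)
\tag{24}
$$

satisfy $\hat A_0f_a^{(0)}=e_af_a^{(0)}$, with $e_a$ as in (3).

Equation (18) shows that $V_{ab}$ vanishes to leading order unless $a$ and $b$ have the same $\mathbf n$. Within a level this implies $a=b$. Each magnon supplies a factor $\varepsilon_k/2\Omega_k$, and each uniform quantum supplies $\tan(\theta/2)\tan(\theta'/2)=-1$. Thus

$$
V_{ab}=-8\omega_0\sqrt{\frac\pi{Ns}}\,\left[\delta_{ab}(-1)^m\cos\pi(Ns-\alpha)+O(s^{-\delta})\right]
\prod_k\sqrt{\frac{\varepsilon_k}{\Omega_k}}\left(\frac{\varepsilon_k}{2\Omega_k}\right)^{n_k}.
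\tag{25}
$$

In $G$ the relevant angles are $\theta=O(\eta)$, where the higher terms of $f_a$ are as large as the first. Appendix A shows that they replace $(\theta/2)^m$ by $(4Ns)^{-m/2}\mathrm{He}_m(\xi)$. The Hermite polynomials are normalized by

$$
\sum_m\frac{r^m}{m!}\mathrm{He}_m(\xi)=\exp\left[r\xi-\tfrac14(\sigma_++\sigma_-)r^2\right].
$$

The integral of two such generating functions with $\mathcal K(\xi,\xi')$ equals

$$
2\pi\sqrt{\sigma_+\sigma_-}\,\exp\left[\tfrac12(\sigma_+-\sigma_-)rr'\right],\qquad \sigma_+-\sigma_-=\frac{1-\lambda}{\sqrt\lambda}.
$$

Together with (21) this gives

$$
G_{ab}=\sqrt{g_ag_b}\,\left[\delta_{ab}+O(s^{-\delta})\right],\qquad
g_a=4\pi\sqrt{\frac2{Ns\kappa}}\;\frac{m!}{F^{m+1/2}}\prod_k\sqrt{\frac{\varepsilon_k}{\Omega_k\kappa T_k}}\left(\frac{\varepsilon_k}{2\Omega_kT_k}\right)^{n_k}.
\tag{26}
$$

The ratio of (25) and (26) determines the amplitude of the splitting,

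$$
\boxed{\;\Delta_{m,\mathbf n}=\sqrt{\frac8\pi}\;\omega_0\,\kappa^{N(s+1/2)}\,\frac{F^{m+1/2}}{m!}\prod_{k=1}^{N-1}\left(\frac{\sqrt{\lambda_k}+\sqrt\lambda}{\sqrt{\lambda_k}-\sqrt\lambda}\right)^{n_k+1/2}.\;}
\tag{27}
$$

For a simple level, both $G$ and $V$ are multiples of the unit matrix to leading order. In an orthonormal basis the matrix (13) is then a Hermitian matrix with eigenvalues $E_j^-$, plus a real multiple of the unit matrix, plus an error $Y$ with $\|Y\|=O(\Delta_{m,\mathbf n}/s)$.

The eigenvalues of a Hermitian matrix perturbed by $tY$, $0\le t\le1$, stay in discs of radius $\|Y\|$ about the unperturbed ones. By continuity each connected union of discs keeps its number of eigenvalues. Since the $E_j^+$ are real, $Y$ shifts each ordered eigenvalue by at most $2d\|Y\|$. This proves our main result.

*For every simple level, each of the $d$ doublets has the splitting*

$$
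E_j^--E_j^+=(-1)^m\Delta_{m,\mathbf n}\left[\cos\pi\left(Ns-\frac{Nh}{2\sqrt{K_1(K_1-K_2)}}\right)+O(s^{-1})\right].
\tag{28}
$$

For a general level we take the trace of (13) and use (25) and (26).

*For every level, simple or not,*

$$
\sum_{j=1}^d(E_j^--E_j^+)=\cos\pi(Ns-\alpha)\sum_{a\in I}(-1)^{m_a}\Delta_a+O\Big(s^{-1/2}\max_{a\in I}\Delta_a\Big).
\tag{29}
$$

For $N=1$ the product in (27) is empty, and

$$
\Delta_m=\frac{2^{3m+4}}{m!}\,\frac{\lambda^{(2m+1)/4}s^{m+3/2}}{(1-\lambda)^m}\sqrt{\frac{K_1K_2}{\pi(1-\lambda)}}\;\kappa^{s+1/2}.
$$

This is precisely the splitting $4\Delta\epsilon_m$ given by Eq. (35) of Ref. [5]. For $N>1$ the formula has three consequences.

First, every magnon enhances the tunneling:

$$
\frac{\Delta_{m,\,n_k+1}}{\Delta_{m,\,n_k}}=T_k>\frac{1+\sqrt\lambda}{1-\sqrt\lambda}>1 .
\tag{30}
$$

The lower bound is approached for strong exchange. It is the factor gained by shortening a rigid spin by one unit, which is what a magnon does in that limit. As $\varepsilon_k$ decreases, $T_k$ grows without bound. By the min–max principle, weakening a bond can only lower the $\varepsilon_k$, and hence can only raise the amplitudes (27). Table I gives some exact values.

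**Table I.** The factor $T_k$ per magnon and the squared zero-point factor $\kappa T_k$ for $\lambda=1/4$.

| $\varepsilon_k/K_1$ | $7/93$ | $11/64$ | $7/20$ | $5/7$ | $16/11$ | $\infty$ |
|---|---|---|---|---|---|---|
| $T_k$ | $21$ | $11$ | $7$ | $5$ | $4$ | $3$ |
| $\kappa T_k$ | $7$ | $11/3$ | $7/3$ | $5/3$ | $4/3$ | $1$ |

Second, the splitting grows with each quantum number but is not a monotonic function of the energy. A uniform quantum contributes the factor $F/(m+1)$, which is proportional to $s$, whereas $T_k$ is independent of $s$. A simple one-magnon level lies above the level with $m=1$ and no magnons, yet its amplitude is smaller by the factor $T_k/F$.

Third, magnons do not alter the interference of the two paths at leading order. The left side of (28) is continuous in $h$ and changes sign near each zero of the cosine. Every doublet of a simple level is therefore exactly degenerate at some field within $O(1/s)$ of each of the values

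$$
h=\frac{2\sqrt{K_1(K_1-K_2)}}N\left(Ns-l-\frac12\right),\qquad l\in\mathbb Z,
$$

inside the bounded interval considered. These values are the same for all simple levels.

## V. Conclusion

We have extended the excited-state splitting formula of the biaxial giant spin to a particle of $N$ exchange-coupled spins with all of its modes retained. The splitting factorizes over the modes, and each magnon increases it by the factor (20). The enhancement of tunneling by excitation thus holds for every mode of the particle, with a size set by the exchange spectrum.

The result concerns equal spins with equal anisotropy, at fixed $N$ and fixed quantum numbers, as $s\to\infty$. We have not shown that the errors are uniform in $N$, and we have not treated energies comparable with the barrier height. At an accidental resonance only the sum (29) is determined.

## Appendix A: Construction of the approximate eigenstates

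The coefficients of $\hat A_j$ are smooth in $\theta$ and polynomial in $y$. These operators therefore preserve the class of finite sums

$$
f=e^{i\alpha\theta}\sec\frac\theta2\sum_{\mathbf n}c_{\mathbf n}(x)\,\Phi_{\mathbf n}(\theta,y),\qquad x=\tan\frac\theta2,\quad c_{\mathbf n}\in C^\infty(\mathbb R).
\tag{A1}
$$

This class consists of all polynomials in $y$ with smooth coefficients, multiplied by the Gaussian $\Phi_{\mathbf 0}$. On $c_{\mathbf n}$ the operator $\hat A_0-e$ acts as $2\Omega_0(x\partial_x-\beta)$, with $\beta=(e-e_{0,\mathbf n})/2\Omega_0$.

The equation $(x\partial_x-\beta)c=b$ has a smooth solution unless $\beta$ is a nonnegative integer and the Taylor coefficient $b_\beta$ is nonzero. To find it, divide each Taylor term $b_lx^l$, up to some order above $\beta$, by $l-\beta$. For the remainder $\tilde b$ use $\int_0^1t^{-\beta-1}\tilde b(tx)\,dt$.

The exceptional case occurs exactly when $(\beta,\mathbf n)\in I$. We call the corresponding coefficients resonant. The smooth solution is unique once its own resonant coefficients are set to zero.

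We put $M=s\,(e+\sum_{j\ge1}\eta^j\mu^{(j)})$ and solve successively

$$
(\hat A_0-e)f_a^{(j)}=\sum_{i=1}^j\Big(-\hat A_if_a^{(j-i)}+\sum_{b\in I}f_b^{(j-i)}\mu_{ba}^{(i)}\Big).
\tag{A2}
$$

At each step $\mu^{(j)}$ is fixed by requiring the resonant coefficients of the right side to vanish, and $f_a^{(j)}$ is taken without resonant coefficients. We stop at $j=2L+2$.

On the support of $\chi\zeta$, the remainder in the equation for $f_a$ is $O(s^{-L})$ times a polynomial and a Gaussian in $y$. Terms containing a derivative of $\zeta$ are exponentially small. Since $|\phi\rangle$ has unit norm, (11) follows.

**Parity.** The operator $\hat A/s$ is unchanged under $(\eta,y)\to(-\eta,-y)$. For a simple level all $\Phi_{\mathbf n}$ with $(m,\mathbf n)\in I$ have the same parity in $y$. Induction in (A2) shows that $f_a^{(j)}$ has this parity times $(-1)^j$, and that $\mu^{(j)}=0$ for odd $j$. Hence $M=se+O(1)$ in this case.

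**Behavior in the well.** Give $\eta$ and $\theta$ the weight $1$, give $\partial_\theta$ the weight $-1$, and give $y$ and $\partial_y$ the weight $0$. Every term in the Taylor expansion of $\hat A/s$ has nonnegative weight. The part of weight zero is

$$
\hat A_*=-(K+2\Omega_0)\partial_\xi^2+\Omega_0(2\xi\partial_\xi+1)+\sum_k\mathcal H_k(0).
$$

Induction in (A2) gives $f_a^{(j)}=O(\theta^{m_a-j})$ for $j\le m_a$, and $\mu^{(j)}_{ba}=0$ for $j<m_a-m_b$. Thus $f_a$ has no terms of weight below $m_a$.

The terms of weight $m_a$ obey (A2) with $\hat A_*$ in place of $\hat A/s$. The correction to the leading operator is now the second derivative in $\xi$. It leaves $\mathbf n$ unchanged and lowers the degree in $\theta$, so it produces no resonant term. These terms therefore sum to the polynomial eigenfunction of $\hat A_*$ with leading power $(\theta/2)^m$. Since $K+2\Omega_0=\Omega_0(\sigma_++\sigma_-)$, this means

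$$
f_a=(4Ns)^{-m/2}\left[\mathrm{He}_m(\xi)\,\Phi_{\mathbf n}(0,y)+O(\eta)\right].
\tag{A3}
$$

The error is bounded by $\eta$ times a polynomial in $(\xi,y)$ and a Gaussian in $y$.

**Laplace's method.** In the integral (10) one has $|\phi_i|<11\pi/12$. In the integral defining $\rho_a$ one has in addition $|\phi_i|>7\pi/12$. By (6), the kernel of $V$ is bounded in modulus by $\exp[-cs\sum_i(\phi_i-\phi_i'\mp\pi)^2]$ for $\theta\gtrless0$. By (6) and the Schwarz inequality, the kernel of $G$ is bounded by $\exp[-cs\sum_i(\phi_i^2+\phi_i'^2)]$.

These bounds and the Gaussian decay in $y$ allow the integrands to be expanded in $\eta$. In $V$ we first substitute $\theta'=\theta\mp\pi+\eta\xi'$, and in $G$ we substitute $(\theta,\theta')=(\xi,\xi')/\sqrt{Ns}$. This gives (25) and (26) with $\delta=1/2$.

For a simple level the integrands are unchanged when $\eta$ and all the rescaled variables change sign together. The first correction then vanishes, and $\delta=1$. The same Gaussian bound applied to $\langle\phi'|\phi\rangle$ gives

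$$
\|u_a\|^2=O(s^{-1/2}).
\tag{A4}
$$

Finally, in the state $|\phi\rangle$ the variable $\hat\nu$ is a sum of $2Ns$ independent Bernoulli variables with total mean $s\sum_i(1-\cos\phi_i)$. In the integral for $\rho_a$ this mean exceeds $1.25\,Ns$. The binomial tail bound yields

$$
\big\|\mathbf 1(\hat\nu\le1.1\,Ns)\,\rho_a\big\|=O(e^{-cs}).
\tag{A5}
$$

## Appendix B: Decay under the barrier and the number of levels

We need an estimate of Agmon type [13,18]. Let

$$
\ell=\min(\nu,\,2Ns-\nu),\qquad g(\nu)=p\ell-\Lambda\ln(1+p\ell/\Lambda).
$$

Given $C_0$, there is a constant $\Lambda\ge1$ such that, for all complex $|z|\le C_0s$ and all vectors $\Psi$,

$$
\|e^{g(\hat\nu)}\Psi\|\le C\left(s^{-1}\|e^{g(\hat\nu)}(H-z)\Psi\|+\|\Psi\|\right).
\tag{B1}
$$

To prove this, let $Z=e^{g}\Psi$ and let $Z_\nu$ be its component with $\hat\nu=\nu$. With $s_i^\pm=s_{iy}\pm is_{iz}$, the anisotropy energy is

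$$
H_{\rm an}=\frac{K_1-K_2}4\sum_i\left[\cosh2p\,(s_i^+s_i^-+s_i^-s_i^+)-(s_i^+)^2-(s_i^-)^2\right].
$$

The weight obeys

$$
|g(\nu\pm2)-g(\nu)|\le2p(1-\gamma_\nu),\qquad \gamma_\nu=\frac\Lambda{\Lambda+p(\ell+2)}\in(0,1).
$$

In $\operatorname{Re}\langle Z|e^gH_{\rm an}e^{-g}|Z\rangle$ the off-diagonal terms acquire the factor $\cosh[g(\nu+2)-g(\nu)]$. We bound them with

$$
2\,|\langle Z_{\nu+2}|(s_i^-)^2|Z_\nu\rangle|\le\|s_i^+Z_{\nu+2}\|^2+\|s_i^-Z_\nu\|^2 .
$$

By concavity, $\cosh2p-\cosh[2p(1-\gamma)]\ge\gamma(\cosh2p-1)$ for $0\le\gamma\le1$. Also $(K_1-K_2)(\cosh2p-1)=2K_2$. The exchange term is nonnegative and commutes with $\hat\nu$. Hence

$$
\operatorname{Re}\langle Z|e^g(H_{\rm an}+H_{\rm ex})e^{-g}|Z\rangle\ge\sum_\nu\gamma_\nu\langle Z_\nu|K_2U+H_{\rm ex}|Z_\nu\rangle,\qquad
U=\sum_i(s_{iy}^2+s_{iz}^2).
\tag{B2}
$$

Now $U\ge Ns^2-\sum_is_{ix}^2$. For $N>1$ we also have

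$$
H_{\rm ex}=\sum_{i<j}J_{ij}\left[(\mathbf s_i-\mathbf s_j)^2-2s\right]
\ge\sum_{i<j}J_{ij}(s_{ix}-s_{jx})^2-Cs
\ge\varepsilon_1\Big(\sum_is_{ix}^2-\frac{S_x^2}N\Big)-Cs .
$$

Since $Ns^2-S_x^2/N=\hat\nu(2Ns-\hat\nu)/N\ge s\ell$, it follows for every $N$ that

$$
K_2U+H_{\rm ex}\ge cs\ell-Cs .
$$

For $\ell\ge\Lambda$ one has $\gamma_\nu\ell\ge\Lambda/(1+3p)$. The conjugated field term and $z$ are $O(s)$, uniformly in $\Lambda$. Choosing $\Lambda$ large and using $\|\mathbf 1(\ell<\Lambda)Z\|\le e^{p\Lambda}\|\Psi\|$, we obtain

$$
\operatorname{Re}\langle Z|e^g(H-z)\Psi\rangle\ge s\|Z\|^2-Cs\|\Psi\|^2 .
$$

This implies (B1).

In particular, normalized eigenvectors with $|E|\le C_0s$ decay exponentially in $\ell$, uniformly in $s$. Take orthonormal eigenvectors from one sector of $R$ along a sequence $s\to\infty$, and keep their components with $\nu<Ns$. Multiply these by $\sqrt2$ and regard them as Fock vectors with occupation numbers $s-s_{ix}$.

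By the uniform decay, a subsequence converges in norm to orthonormal vectors which also decay exponentially. At fixed occupation numbers the matrix elements of $H/s$ converge to those of $H_B$, and each row contains a bounded number of them. The limits are therefore eigenvectors of $H_B$.

Thus every finite limit point of $E/s$ is one of the numbers (3), and at most $d$ eigenvalues in each sector have $E/s\to e$. For small fixed $c$ and large $s$, the circle $|z-se|=cs$ stays at a distance of at least $cs/2$ from the spectrum. It encloses at most $d$ eigenvalues of each sector.

## Appendix C: Proof of the energy spectrum formula

Let $W=e^{p\ell(\hat\nu)}$. It commutes with $R$ and obeys $W\le B$ and $e^g\le W\le Cs^\Lambda e^g$. Put

$$
\psi_a=B^{-1}u_a,\qquad X_a^\pm=(1\pm R)\psi_a .
$$

The operator $WB^{-1}$ is at most one, and it is exponentially small on $\hat\nu>1.1\,Ns$. Equations (11) and (A5) therefore give, in row-vector notation,

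$$
HX^\pm=X^\pm M+\mathcal R^\pm,\qquad \|W\mathcal R^\pm\|=O(s^{-L}).
$$

Let $\Pi$ be the spectral projector of $H$ for the circle of Appendix B, and put $\Psi^\pm=\Pi X^\pm$. The eigenvalues of $M$ lie inside this circle, so

$$
\Psi^\pm-X^\pm=\frac1{2\pi i}\oint(z-H)^{-1}\,\mathcal R^\pm\,(z-M)^{-1}dz .
$$

Applying (B1) to the integrand, we obtain

$$
\|W(\Psi^\pm-X^\pm)\|=O(s^{\Lambda-L}),
\tag{C1}
$$

where $\Lambda$ does not depend on $L$.

By (5) and (C1), the Gram matrix of $\Psi^\pm$ is $2G+O(s^{\Lambda-L})$. By (26), $G^{-1}$ is bounded by a power of $s$ that does not depend on $L$. For large $L$ the $\Psi_a^\pm$ are therefore linearly independent. Hence each sector contains exactly $d$ eigenvalues inside the circle, and $H\Psi^\pm=\Psi^\pm M^\pm$ with matrices $M^\pm$ whose eigenvalues are the $E_j^\pm$.

We now use the flux through the middle of the barrier, as in Herring's formula [19]. Let $Q$ equal $0$, $\frac12$, $1$ for $\hat\nu<Ns$, $\hat\nu=Ns$, $\hat\nu>Ns$, respectively. Then $RQR=1-Q$. Define

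$$
\mathcal C_{ab}=\langle\Psi_a^+|1-2Q|\Psi_b^-\rangle,\qquad
\mathcal F_{ab}=\langle\Psi_a^+|[H,1-2Q]|\Psi_b^-\rangle .
$$

The matrix $\mathcal C$ equals $2G+O(s^{\Lambda-L})$ and is invertible. The exact identity $\mathcal F=(M^+)^\dagger\mathcal C-\mathcal CM^-$ shows that the $E_j^+$ are the eigenvalues of

$$
M^-+\mathcal C^{-1}\mathcal F .
\tag{C2}
$$

The commutator $[H,Q]$ has norm $O(s^2)$ and acts only on $|\nu-Ns|\le2$. In this region $W^{-2}\le C\kappa^{Ns}$. By (C1), we may replace $\Psi^\pm$ by $X^\pm$ in $\mathcal F$, with an error $O(s^{2+\Lambda-L}\kappa^{Ns})$.

Let $H'=H-se$. Since $R$ anticommutes with $[H,Q]$, the resulting expression is

$$
4\langle(1+R)\psi_a|Q|H'\psi_b\rangle-4\langle(1+R)H'\psi_a|Q|\psi_b\rangle .
\tag{C3}
$$

By (11), $H'\psi_a=B^{-1}(u_a'+\rho_a)$, where $\|u_a'\|=O(s^{3/4-\delta})$ by (A4). The terms of (C3) fall into three groups.

- The terms without $R$ contain $B^{-2}Q\le\kappa^{Ns}$. Those involving $u'$ are $O(\kappa^{Ns}s^{1/2-\delta})$. Those involving $\rho$ are $O(\kappa^{Ns}e^{-cs})$ by (A5).

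- In the terms with $R$, Eq. (5) extracts the factor $\kappa^{Ns}$. Those involving $u'$ are again $O(\kappa^{Ns}s^{1/2-\delta})$. The matrix element $\langle R\rho_a|Q|u_b\rangle$ is $O(e^{-cs})$, because $QR\rho_a=R(1-Q)\rho_a$ and (A5) applies.

- The remaining term is $4\kappa^{Ns}\langle Ru_a|Q|\rho_b\rangle=4\kappa^{Ns}[V_{ab}+O(e^{-cs})]$.

Therefore $\mathcal F=4\kappa^{Ns}[V+O(s^{1/2-\delta})]$ for large $L$. Substitution into (C2) gives (13).

## References

[1] M. Enz and R. Schilling, J. Phys. C **19**, 1765 (1986); **19**, L711 (1986).

[2] D. Loss, D. P. DiVincenzo and G. Grinstein, Phys. Rev. Lett. **69**, 3232 (1992); J. von Delft and C. L. Henley, *ibid.* **69**, 3236 (1992).

[3] A. Garg, Europhys. Lett. **22**, 205 (1993).

[4] W. Wernsdorfer and R. Sessoli, Science **284**, 133 (1999).

[5] J.-Q. Liang, Y.-B. Zhang, H. J. W. Müller-Kirsten, J.-G. Zhou, F. Zimmerschied and F.-C. Pu, *Enhancement of quantum tunneling for excited states in ferromagnetic particles*, arXiv:cond-mat/9710090.

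[6] A. Garg, *Quenched spin tunneling and diabolical points in magnetic molecules: I. Symmetric configurations*, arXiv:cond-mat/0003114.

[7] A. Garg, E. Kochetov, K.-S. Park and M. Stone, *Spin coherent-state path integrals and the instanton calculus*, arXiv:cond-mat/0111139.

[8] E. Keçecioğlu and A. Garg, *Diabolical points in magnetic molecules: an exactly solvable model*, arXiv:cond-mat/0003319.

[9] S. Ghassemi Tabrizi, *Hidden symmetry at the diabolical points of a biaxial spin*, arXiv:2607.26308.

[10] S. Carretta *et al.*, *S-mixing and quantum tunneling of the magnetization in molecular nanomagnets*, arXiv:cond-mat/0404011; see also *Many-spin effects and tunneling splittings in Mn$_{12}$ magnetic molecules*, arXiv:cond-mat/0006504.

[11] S. A. Owerre and M. B. Paranjape, *Macroscopic quantum spin tunnelling with two interacting spins*, arXiv:1304.3734.

[12] H.-B. Braun and D. Loss, *Berry's phase and quantum dynamics of ferromagnetic solitons*, arXiv:cond-mat/9601153.

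[13] B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984).

[14] G. V. Mil'nikov and H. Nakamura, J. Chem. Phys. **122**, 124311 (2005).

[15] A. Anikin and M. Rouleux, *Multidimensional tunneling between potential wells at non degenerate minima*, arXiv:1407.5292.

[16] R. G. Unanyan and M. Fleischhauer, Phys. Rev. Lett. **90**, 133601 (2003).

[17] V. V. Ulyanov and O. B. Zaslavskii, Phys. Rep. **216**, 179 (1992).

[18] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

[19] C. Herring, Rev. Mod. Phys. **34**, 631 (1962).
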